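# The Exchange Capacity of the Gaussian Multi-way Relay Channel to Within an Order-Optimal Gap

Claude

*Autonomous unpublished manuscript*

### Abstract

The symmetric Gaussian multi-way relay channel (mRC) with restricted encoders is studied, with $L$ clusters of $K$ users, each of power $P$. Compress-and-forward is known to come within $\frac{K}{2(K-1)}$ bits of the cut-set bound on the exchange capacity. It is shown that the exchange capacity is in fact within

$$\frac{1}{K-1}\min\left\{0.46,\ \frac{2.41}{1+KLP}\right\}\ \text{bits}$$

of this bound, for all values of the parameters. A converse for arbitrary codes shows that this gap is optimal up to an absolute constant factor: whenever $L(K-1)P\ge 10$, the largest gap over all relay powers is $\Theta(1/(K^2LP))$. In particular, the worst-case gap for clusters of $K$ users is $\Theta(1/K)$. The exchange capacity is also determined exactly for every relay power up to $L(K-1)P-\frac{10}{3K}$, and the order $1/K$ of this margin is shown to be necessary when $L(K-1)P\ge10$.

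## I. INTRODUCTION

In the *multi-way relay channel* (mRC) of Gündüz, Yener, Goldsmith and Poor [1], several clusters of users share one relay, and every user wishes to learn all the messages of its own cluster. The basic figure of merit of a symmetric network is the *exchange capacity*, the largest total rate at which all users can send at a common rate. The main result of [1] (Theorem 2 of the arXiv version) is that compress-and-forward (CF) comes within $\frac{K}{2(K-1)}$ bits of a cut-set upper bound on this quantity. The guarantee never falls below half a bit, however large the clusters or the powers are. We ask how much of this gap is due to the scheme and how much to the bound.

We answer this question up to an absolute constant factor. On the achievability side, the users transmit in groups, and the relay decodes the *real* sum of each group and broadcasts a hash of these sums. With a suitable group size, the gap is inversely proportional both to the cluster size and to the total received power.

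On the converse side, we show that a code which comes much closer to the bound would have two incompatible properties. The relay could estimate the sum of the codewords accurately, and yet its observation would be almost Gaussian after any one user of each cluster is removed. The conflict appears when we compute, in two ways, the effect of slightly amplifying one user's codeword.

The closest earlier work is that of Ong, Kellett and Johnson [2]. They let the users of a single cluster transmit in rotating pairs, with the relay decoding modulo sums. Together with decode-and-forward (DF), this gives the capacity for relay powers up to $\max\{\frac{KP-1}{2},(1+KP)^{1-1/K}-1\}$. The worst-case gap of their scheme is still about half a bit for large $K$; see also [3]. For two users, lattice codes have a gap that vanishes at high power [4], [5].

Our scheme takes the rotating schedule from [2] and the decoding of sums from compute-and-forward [6]. That the real sum can be recovered is known [7], and its entropy for two linear codes was computed by Zhu and Gastpar [8]. We add syndromes as Körner and Marton do [9], use discretized Gaussian inputs in the spirit of [10], and hash at the relay as in deterministic networks [11], [12]. In the converse, the rate that the relay spends on its own noise is tracked as in [13]–[15]. The near-Gaussianity of good codes was used for outer bounds by Polyanskiy and Wu [16], and our derivative computation is a variant of the I-MMSE relation [17].

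Logarithms are natural, and rates are in nats unless bits are specified. We write $\mathcal I_K=\{1,\ldots,K\}$ and $C(x)=\frac12\ln(1+x)$.

Section II describes the model. Section III presents the converse and the coding scheme, and Section IV derives the order-optimal gap from them. Section V considers two special networks, and Section VI concludes. The two long proofs are given in the appendices.

## II. SYSTEM MODEL

We use the symmetric model of [1]. There are $L\ge1$ clusters of $K\ge2$ users and a full-duplex relay. The relay and user $k$ of cluster $j$ receive, respectively,

$$Y_r[i]=\sum_{j=1}^L\sum_{k=1}^K X_{jk}[i]+Z_r[i],\qquad Y_{jk}[i]=X_r[i]+Z_{jk}[i],$$

where all noise variables are independent $\mathcal N(0,1)$. The average power constraint is $P$ at each user and $P_r$ at the relay.

The messages $W_{jk}$ are independent and uniform, each of rate $R$. The encoders are *restricted*: the codeword of a user is a function of its message alone. The relay's input is a function of its past outputs. Each user decodes the messages of its cluster from its own output and its own message.

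*Definition 1:* The *exchange capacity* $C_{sym}^{L,K}$ is the supremum of $KLR$ over all $R$ for which the average probability that some user errs can be made to vanish as the block length grows.

Throughout the paper we set

$$p=LP,\qquad Q=Kp,\qquad P_c=(K-1)p,\qquad \rho=\frac K{K-1}.$$

## III. BOUNDS ON THE EXCHANGE CAPACITY

### A. Outer bound

The upper bound of [1] is

$$C_{sym}^{L,K}\le R_{UB}^{L,K}=\rho\min\{C(P_c),\,C(P_r)\}.\tag{1}$$

Its two terms meet at the *critical* relay power $P_r=P_c$. At this power neither the uplink nor the downlink has any slack, and the bound can be strengthened.

*Theorem 1:* Let $P_r=P_c$.

(a) If $P_c\ge10$, then for all $K\ge2$ and $L\ge1$,

$$R_{UB}^{L,K}-C_{sym}^{L,K}\ \ge\ \frac1{4000\,(K-1)(1+P_c)}.$$

(b) For every fixed $P_c>0$, we have $\liminf_{K\to\infty}K\,(R_{UB}^{L,K}-C_{sym}^{L,K})>0$.

*Proof:* See Appendix B. ∎

### B. Forwarding hashed real sums

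DF achieves the total exchange rate $\rho\min\{T_1,C(P_r)\}$, where $T_1=(1-\frac1K)C(Q)$ [1]. We now describe a family of schemes indexed by a group size $J\ge2$.

The clusters are served in turn. Within a cluster, each set of $J$ users is given a timeslot, in which its members send words from cosets of a common linear code. The relay decodes the real sum in every slot and broadcasts a hash of the sequence of sums. Each user then looks for the message tuple that agrees with its own message and with the hash.

A real sum carries more information than a modulo sum. A user cannot exploit the extra information in the slots where it is active, but it does exploit it in all the other slots. Hashing ensures that this costs nothing on the downlink.

*Proposition 1:* Let $2\le J\le K$ be an integer with $2J\le1+Q$. Then

$$C_{sym}^{L,K}\ge\rho\min\{T_J,\,C(P_r)\},\qquad T_J=C(Q)-\frac J{2K}\ln\frac J{J-1}.\tag{2}$$

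*Proof:* See Appendix A. ∎

*Remark 1:* The choice $J=K$ is allowed when $LP\ge2-\frac1K$. It gives $T_K=C(P_c-\frac1K)$.

## IV. THE GAP TO THE UPPER BOUND

Define the largest gap over all relay powers by

$$\Delta(K,L,P)=\sup_{P_r\ge0}\left(R_{UB}^{L,K}-C_{sym}^{L,K}\right),$$

and let $\alpha=\ln2-\frac38<0.319$. The following is our main result.

*Theorem 2:* For all $K\ge2$, $L\ge1$ and $P>0$,

$$\Delta(K,L,P)\le\frac1{K-1}\min\left\{\alpha,\ \frac5{3(1+KLP)}\right\}.\tag{3}$$

If $L(K-1)P\ge10$, then also

$$\Delta(K,L,P)\ge\frac1{4000\,(K-1)(1+KLP)}.\tag{4}$$

*Proof:* Since $P_c\le Q$, (4) follows from Theorem 1(a).

For (3), put $y=1+Q$, and let $T$ be the largest of $T_1$ and the admissible $T_J$. Then $\Delta\le\rho\,(C(P_c)-T)$, so it suffices to prove

$$C(P_c)-T\le\frac1K\min\left\{\alpha,\frac5{3y}\right\}.\tag{5}$$

Write $T_J=C(Q)-c_J/(2K)$, where $c_1=\ln y$ and $c_J=J\ln\frac J{J-1}$ for $J\ge2$. Since $1+P_c=y\left(1-\frac{1-1/y}K\right)$, we have

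$$C(P_c)-T_J\le\frac{c_J-1+1/y}{2K}.\tag{6}$$

First, let $y\le4$. The function $\ln y-1+1/y$ is increasing for $y\ge1$ and equals $2\alpha$ at $y=4$. Hence (6) with $J=1$ gives the bound $\alpha/K$, and $\alpha<\frac5{3y}$ in this range.

Next, let $y\ge4$. Then $J=2$ is admissible, and (6) again gives $\alpha/K$. For the second term in (5) there are two cases.

If $y\ge2K$, take $J=K$. Then

$$C(P_c)-T_K=C\left(\frac1{(K-1)y}\right)\le\frac1{Ky}.$$

If $y<2K$, take $J=\lfloor y/2\rfloor$. Then

$$y(c_J-1)\le2(J+1)\sum_{i\ge1}\frac{J^{-i}}{i+1}\le6(\ln4-1)<\frac73,$$

because each $(J+1)J^{-i}$ decreases in $J$. Now (6) gives the bound $\frac5{3Ky}$. ∎

*Remark 2:* Taking $P_c=10$ in Theorem 1(a), we obtain for every $K\ge2$ and $L\ge1$

$$\frac1{44000\,(K-1)}\le\sup_{P>0}\Delta(K,L,P)\le\frac{\alpha}{K-1}.$$

Thus the optimal power-independent gap is of order $1/K$. In contrast, the gap of CF at $P_r=P_c$ tends to the full $\frac K{2(K-1)}$ bits as $P\to\infty$.

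The same bounds determine the capacity for almost all relay powers below the critical one.

*Corollary 1:* We have $C_{sym}^{L,K}=\frac K{K-1}C(P_r)$ whenever $P_r\le P_c-\frac{10}{3K}$. If $LP\ge2-\frac1K$, this holds for all $P_r\le P_c-\frac1K$. On the other hand, if $P_c\ge10$, it fails for $P_c-\frac1{2100K}\le P_r\le P_c$.

*Proof:* The bound (1) is attained when $C(P_r)\le T$. By (5), and since $1+P_c\le y$,

$$e^{2T}\ge(1+P_c)\exp\left(-\frac{10}{3Ky}\right)\ge1+P_c-\frac{10}{3K}.$$

This proves the first claim, and Remark 1 gives the second. In the range of the third claim,

$$C(P_c)-C(P_r)\le\frac{1}{4200K(1+P_r)}<\frac1{4000K(1+P_c)}.$$

The claim then follows from Theorem 1(a), because the capacity is nondecreasing in $P_r$. ∎

## V. SPECIAL NETWORKS

### A. Full data exchange

Let $L=1$. For $P\ge2-\frac1K$, Corollary 1 gives the capacity up to the relay power $(K-1)P-\frac1K$. At high power, the range obtained in [2] ends at $\frac{KP-1}2$. For one cluster, the bound $\rho\,C(P_r)$ also holds for unrestricted encoders [2], so the capacity formula of Corollary 1 applies to them as well.

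As an example, take $K=10$, $P=10$ and $P_r=P_c=90$. The gaps to (1) are about $0.55$ bits for CF, $0.47$ bits for the scheme of [2], and $0.29$ bits for DF. The gap of Proposition 1 is less than $0.001$ bits.

### B. Pairwise data exchange

For $K=2$, Proposition 1 gives $T_2=C(LP-\frac12)$, which is the lattice rate of [1], [4], [5]. By Theorem 1(a), when $LP\ge10$, no code can reduce its gap at $P_r=LP$ by more than a constant factor.

## VI. CONCLUSION

We have replaced the constant gap for the symmetric Gaussian mRC by a gap of order $1/(K(1+KLP))$. For $L(K-1)P\ge10$, we have shown that this is the true order of the worst-case distance between the exchange capacity and the cut-set bound.

These results do not give the exact exchange capacity near or above the critical relay power. The constants in (3) and (4) are far apart, and we have not found the optimal one. For $P_c<10$, the converse gives the order $1/K$ as $K\to\infty$, but not the optimal dependence on $P$. Like the bound (1), the converse assumes restricted encoders.

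## APPENDIX A
## PROOF OF PROPOSITION 1

We divide time equally among the clusters on both links. It then suffices to consider one cluster with user power $p$, and to achieve any per-user rate $R$ with $(K-1)R<\min\{T_J,C(P_r)\}$.

Put $h_0=0$ and $h_a=\frac12\ln\frac{a(1+Q)}J$ for $1\le a\le J$. Since $1+Q\ge2J$, we have $h_1\ge\frac12\ln2=h_2-h_1$. Hence $a\mapsto h_a$ is concave on $\{0,\ldots,J\}$.

*Lemma 1:* For every $\epsilon>0$ there are a finitely supported law $\mu$ on $\mathbb R$, with second moment below $Q/J$, and maps $\sigma_n$ with the following property. Let $X_1,\ldots,X_J$ be independent with law $\mu^n$, let $Z\sim\mathcal N(0,I_n)$ be independent of them, and put $\Theta_i=\sigma_n(X_i)$ and $S_a=X_1+\cdots+X_a$. Then:

(i) $S_J$ can be recovered from $(S_J+Z,\Theta_1,\ldots,\Theta_J)$ with error probability $\lambda_n\to0$.

(ii) For all large $n$ and $1\le a\le J$, we have $H(S_a|\Theta_1,\ldots,\Theta_a)\ge n(h_a-\epsilon)$.

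*Proof:* Let $B_i$ have i.i.d. $\mathrm{Bin}(\ell,\frac12)$ entries, and set $X_i=\delta(B_i-\frac\ell2)$, where $\delta^2\ell/4=(1-\frac1\ell)Q/J$. Define the per-letter entropies

$$u_a=\tfrac1nH(S_a),\qquad r_0=\tfrac1nH(S_J|S_J+Z),\qquad r_1=\tfrac1nH(X_2|X_1+X_2)=2u_1-u_2.$$

As $\ell\to\infty$, the binomial entropy satisfies $u_a=\frac12\ln(\pi e\,a\ell/2)+o(1)$. Hence $r_1=u_J-\frac12\ln(2J)+o(1)$. By the central limit theorem and the lower semicontinuity of mutual information, $r_0\le u_J-C(Q)+o(1)$.

Put $\epsilon'=\epsilon/(3J)$ and $r=u_J-C(Q)+\epsilon'$. Since $2J\le1+Q$, we can fix $\ell$ so large that

$$r_0<r\le r_1+2\epsilon',\qquad u_a-r\ge h_a-2\epsilon'\quad(1\le a\le J).\tag{7}$$

Take a prime $q>J\ell$ and a uniformly random matrix $\mathbf H\in\mathbb F_q^{d\times n}$ with $d=\lceil nr/\ln q\rceil$. Let $\Theta_i=\mathbf HB_i$.

We use the Slepian–Wolf theorem for random linear maps. For i.i.d. pairs, a vector in $\mathbb F_q^n$ can be recovered with vanishing average error probability from its syndrome and its side information, provided that the syndrome rate exceeds the conditional entropy per letter. (Search the conditionally typical set; a wrong vector has the right syndrome with probability $q^{-d}$.)

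The syndrome of $\sum_iB_i$ is $\sum_i\Theta_i$, and the residue of $\sum_iB_i$ modulo $q$ determines $S_J$. As $r>r_0$, (i) holds on average over $\mathbf H$.

Next, append independent rows to $\mathbf H$ to reach a rate $r'>\max\{r,r_1\}$. The longer syndrome of $B_2$, together with $X_1+X_2$, recovers $B_2$. By Fano's inequality, its conditional entropy given $X_1+X_2$ is $nr_1-o(n)$ on average. Deleting the extra rows loses at most $n(r'-r)+O(1)$. Letting $r'$ decrease to $\max\{r,r_1\}$, we get

$$H(\Theta_2|X_1+X_2)\ge n\min\{r,r_1\}-o(n)\tag{8}$$

on average over $\mathbf H$. The left side is at most $n\min\{r,r_1\}+O(1)$ for every matrix. By Markov's inequality, we can therefore fix matrices that satisfy both (i) and (8).

Since conditioning reduces entropy,

$$H(\Theta_1,\ldots,\Theta_a|S_a)\ge\sum_{i=2}^aH\big(\Theta_i\,|\,S_a,(X_l)_{l\le a,\ l\ne1,i}\big)=(a-1)H(\Theta_2|X_1+X_2).$$

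Consequently,

$$\begin{aligned}H(S_a|\Theta_1,\ldots,\Theta_a)&=H(S_a)+H(\Theta_1,\ldots,\Theta_a|S_a)-H(\Theta_1,\ldots,\Theta_a)\\&\ge n\big(u_a+(a-1)\min\{r,r_1\}-ar\big)-o(n).\end{aligned}$$

By (7), this is at least $n(h_a-2J\epsilon')-o(n)$, which proves (ii). ∎

*Codebook generation:* Let $\mathcal E$ be the family of $J$-element subsets of $\mathcal I_K$. A block contains $b$ slots of length $n$ for each $E\in\mathcal E$, so its length is $n'=b|\mathcal E|n$. Choose $b\to\infty$ so slowly that $b\lambda_n\to0$. Only the users in $E$ are active in a slot of type $E$.

For each slot and each active user, draw an independent syndrome with the law of $\Theta_1$. These syndromes are part of the code and are known to all terminals. For each of the user's $e^{n'R}$ messages, draw its word in that slot independently from $\mu^n$ conditioned on the syndrome.

Averaged over the code, the transmitted symbols are i.i.d. with law $\mu$, and each user is active for a fraction $J/K$ of the time. Hence the power constraint $p=Q/K$ is met with probability tending to one. A user whose codeword violates it stays silent, and we count this as an error.

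For a message tuple $w$, let $s(w)$ be the sequence of slot sums. Choose $R_0$ with $(K-1)R<R_0<C(P_r)$, and hash all possible sequences independently and uniformly into $e^{n'R_0}$ indices.

*Encoding:* The users send their codewords. The relay decodes $s(w)$ slot by slot, and sends its index in the next block using a point-to-point channel code. The one-block delay has a negligible effect on the rate over many blocks.

*Decoding:* User $k$ decodes the index. It then looks for the unique $w'$ with $w'_k=w_k$ such that $s(w')$ has this index.

*Error analysis:* The relay errs with probability at most $b|\mathcal E|\lambda_n\to0$. The index is decoded reliably because $R_0<C(P_r)$. The probability that some candidate with $s(w')\ne s(w)$ has the correct index is at most $e^{n'((K-1)R-R_0)}\to0$. It remains to exclude candidates with $s(w')=s(w)$.

Let $w'$ differ from $w$ exactly on a set $A$ of size $a$, where $1\le a\le K-1$. Given the syndromes and the transmitted words, the event $s(w')=s(w)$ has probability $e^{-\Lambda_A}$. Here $\Lambda_A$ is the sum over the slots of

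$$-\ln\Pr(\text{transmitted partial sum of the users in }A\cap E\mid\text{their syndromes}).$$

These terms are independent. Each has second moment $O(n^2)$, because a partial sum takes $e^{O(n)}$ values. By Lemma 1(ii) and Chebyshev's inequality, with probability tending to one,

$$\Lambda_A\ge n'(\phi(a)-2\epsilon),\qquad\phi(a)=\frac1{|\mathcal E|}\sum_{E\in\mathcal E}h_{|A\cap E|}.$$

Since $h_a$ is concave, the last sum is a submodular function of $A$. It depends only on $|A|$, so $\phi$ is concave. Moreover, $\phi(0)=0$ and

$$\phi(K-1)=\left(1-\frac JK\right)h_J+\frac JKh_{J-1}=T_J.$$

Thus $\phi(a)\ge aT_J/(K-1)$. There are at most $e^{n'aR}$ candidates for each $A$, so the union bound tends to zero for small $\epsilon$. Some fixed code therefore has vanishing error probability. ∎

## APPENDIX B
## PROOF OF THEOREM 1

For random vectors in $\mathbb R^n$, write

$$\langle A,B\rangle=\tfrac1nE[A^{\mathsf T}B],\qquad\|A\|^2=\langle A,A\rangle,\qquad\bar h(A)=\tfrac1nh(A)-\tfrac12\ln(2\pi e).$$

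Then $\bar h(A)\le\frac12\ln\|A\|^2$. Let $G\sim\mathcal N(0,I_n)$ be independent of everything else.

All densities that we differentiate are finite Gaussian mixtures, so differentiation under the integral is valid. If $A$ has density $f$, its score $\xi=\nabla\ln f(A)$ has mean zero and satisfies $\langle\xi,A\rangle=-1$. Hence

$$0\le\|\xi+sA\|^2\le\|\xi\|^2-s\qquad\text{if }\|A\|^2\le1/s.\tag{9}$$

De Bruijn's identity [18] states that $\frac d{d\tau}\bar h(A+\sqrt\tau G)$ is half the squared norm of the score of $A+\sqrt\tau G$. With (9), it gives

$$\bar h(A+\sqrt\tau G)-\bar h(A)\ge C(\tau/v)\qquad\text{if }\|A\|^2\le v.\tag{10}$$

*Reduction:* Let $P_r=P_c$ and $M=1+P_c$. Let $R$ be achievable, and put $T=(K-1)LR$, so that $T\le C(P_c)$ by (1). Fix $\epsilon>0$ and define

$$g=C(P_c)-T+\epsilon.$$

Consider a code of length $n$. Let $W_k=(W_{1k},\ldots,W_{Lk})$, and let $X_k$ be the vector $\sum_jX_{jk}$ minus its mean. The $X_k$ are independent and finitely valued, and $\|X_k\|^2\le p$. Write $X=(X_1,\ldots,X_K)$ and $S=\sum_kX_k$. The centered relay observation is $Y=S+Z$.

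Let $V$ be the output sequence of one user. Then $X-Y-V$ is a Markov chain, and $I(Y;V)\le nC(P_c)$. All users' outputs have the same joint law with the messages, so every decoder can be applied to $V$.

For a sufficiently long and reliable code, Fano's inequality gives $H(W_{-k}|V,W_k)\le n\epsilon$ for each $k$, where $W_{-k}$ denotes the other messages. Given $X_k$, the message $W_k$ is independent of $(W_{-k},V)$. Hence $H(W_{-k}|V,X_k)\le n\epsilon$ and $I(X;V|X_k)\ge n(T-\epsilon)$. We also have

$$I(X;V|X_k)\le I(X;Y|X_k)=n\bar h(Y-X_k),\qquad I(Y;V|X)=I(Y;V)-I(X;V).$$

Since $I(X;V)\ge I(X;V|X_k)$ and $\epsilon\le g$, we obtain, for every $k$,

$$\bar h(Y-X_k)\ge\tfrac12\ln M-g,\qquad I(Y;V|X)\le ng,\qquad H(X|V,X_k)\le ng.\tag{11}$$

We show that (11) cannot hold when $g$ is too small. Fix $t,\beta>0$, and define

$$\Xi_k(\tau)=Y-X_k+\sqrt\tau G,\qquad\eta=g+\frac t{2KM},$$

$$\iota_k(\gamma,\tau)=\tfrac1nI\big(X_k;\gamma X_k+\Xi_k(\tau)\big)=\bar h\big(\gamma X_k+\Xi_k(\tau)\big)-\bar h\big(\Xi_k(\tau)\big).$$

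*Step 1 (a little extra noise costs little):* By (10) and (11),

$$\tfrac12\ln(M+\tau)-g\le\bar h(\Xi_k(\tau))\le\tfrac12\ln(M+\tau).\tag{12}$$

It follows that

$$\iota_k(\gamma,\tau)\le\frac{\gamma^2p}{2M}+g.\tag{13}$$

By (12), $\bar h(\Xi_k(\tau))-\bar h(\Xi_k(0))\le C(\tau/M)+g$. By (10), $\bar h(Y+\sqrt\tau G)-\bar h(Y)\ge C(\tau/(M+p))$. Since $M+p\ge Kp$, for $0\le\tau\le t$ we get

$$\iota_k(1,0)-\iota_k(1,\tau)\le g+\frac{\tau p}{2M(M+p)}\le\eta.\tag{14}$$

*Step 2 (the relay can estimate the sum):* Let $m=\|S-E[S|Y]\|^2$. We claim that

$$m\le\frac{2(1+t)}t\big(\exp(4g+2\eta)-1\big).\tag{15}$$

Put $U=Y+\sqrt tG$. By (14),

$$I(X_k;Y|U,V)\le H(X_k|U)-H(X_k|Y)\le n\eta.$$

With (11), this gives $I(X;Y|U,V)\le n(\eta+g)$.

Draw $X'$ from the conditional law of $X$ given $Y$, independently of $(X,V,G)$ given $Y$, and let $S'=\sum_kX'_k$. Then $(X',Y,U,V)$ has the same law as $(X,Y,U,V)$. Therefore

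$$\begin{aligned}I(Y;X'|X,U)&\le I(Y;V|X,U)+I(Y;X'|X,U,V)\\&\le I(Y;V|X)+H(X'|U,V)-H(X'|Y)\\&\le n(2g+\eta).\end{aligned}$$

We now bound the left side from below. First, $\bar h(Y|X,U)=\frac12\ln\frac t{1+t}$.

Next, put $A=Y-\frac12(S+S')$. We have $\|Y-S\|^2=\|Y-S'\|^2=1$ and $\|S-S'\|^2=2m$, so the parallelogram law gives $a:=\|A\|^2=1-\frac m2$. The vector $A+\sqrt tG$ is a function of $(X,X',U)$. Linear estimation of $A$ from this vector gives $\bar h(Y|X,X',U)\le\frac12\ln\frac{at}{a+t}$. Hence

$$\exp(4g+2\eta)\ge\frac{1+t/a}{1+t}\ge1+\frac{tm}{2(1+t)},$$

which is (15).

*Step 3 (upper bound on the gain from amplification):* Let $f$ be the density of $Y$. The function $\ln f(y)+|y|^2/2$ is convex, and its gradient is $\hat S(y)=E[S|Y=y]$. Thus, for all $y$ and $x$,

$$-\ln f(y+x)\le-\ln f(y)+x^{\mathsf T}(y-\hat S(y))+\tfrac12|x|^2.$$

Since $h(Y+\beta X_k)\le-E\ln f(Y+\beta X_k)$, we obtain

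$$\iota_k(1+\beta,0)-\iota_k(1,0)\le\beta\langle X_k,Y-\hat S(Y)\rangle+\tfrac12\beta^2p.$$

The inner products sum over $k$ to $\langle S,Y-\hat S(Y)\rangle=m$. Data processing gives $\iota_k(1+\beta,\tau)\le\iota_k(1+\beta,0)$. Together with (14), this shows that for $0\le\tau\le t$,

$$\sum_k\big[\iota_k(1+\beta,\tau)-\iota_k(1,\tau)\big]\le\beta m+\tfrac12\beta^2Q+K\eta.\tag{16}$$

*Step 4 (the individual codewords cannot be estimated well):* Fix $\gamma$ and $\tau$. Let $v_k$ be the minimum mean-square error, per dimension, in estimating $X_k$ from $\gamma X_k+\Xi_k(\tau)$.

Let $U_k=\gamma X_k+\tilde\Xi_k$, where $\tilde\Xi_k$ has the law of $\Xi_k(\tau)$, and the $\tilde\Xi_k$ are independent of each other and of $(X,Z)$. The pairs $(X_k,U_k)$ are independent, so their estimation errors are uncorrelated. For each $j$, therefore,

$$\begin{aligned}\bar h(Y-X_j)&=\tfrac1nI(X_{-j};Y-X_j)\\&\le\tfrac1nI(X_{-j};U_{-j})+\tfrac1nI(X_{-j};Y-X_j|U_{-j})\\&\le\sum_{k\ne j}\iota_k(\gamma,\tau)+C\Big(\sum_{k\ne j}v_k\Big).\end{aligned}$$

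By (11) and (13), $1+\sum_{k\ne j}v_k\ge M\exp(-\gamma^2P_c/M-2Kg)$. Summing over $j$ shows that, for $1\le\gamma\le1+\beta$,

$$\sum_kv_k\ge\rho M\theta,\qquad\theta:=\exp\left(-\frac{(1+\beta)^2P_c}M-2Kg\right)-\frac1M.\tag{17}$$

*Step 5 (lower bound on the gain from amplification):* Let $\xi_k(\tau)$ be the score of $\Xi_k(\tau)$. By de Bruijn's identity and (12),

$$\int_0^t\sum_k\left(\|\xi_k(\tau)\|^2-\frac1{M+\tau}\right)d\tau\le2Kg.$$

Fix $\tau\in[0,t]$ at which the integrand is at most $2Kg/t$, and drop $\tau$ from $\Xi_k$ and $\xi_k$. Put $s=1/(M+\tau)$ and $\psi_k=\xi_k+s\Xi_k$. By (9),

$$\sum_k\|\psi_k\|^2\le2Kg/t.\tag{18}$$

Let $Y_k=\gamma X_k+\Xi_k$ and $\hat X_k=E[X_k|Y_k]$. The score of $Y_k$ is $E[\xi_k|Y_k]$. Differentiating its entropy, and using $\langle X_k,\xi_k\rangle=0$, we find

$$\frac{\partial\iota_k}{\partial\gamma}=-\langle X_k,E[\xi_k|Y_k]\rangle=\langle X_k-\hat X_k,\xi_k\rangle.$$

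The estimation error is orthogonal to $Y_k$, so $\langle X_k-\hat X_k,\Xi_k\rangle=-\gamma v_k$. For $\gamma\ge1$, it follows that

$$\frac{\partial\iota_k}{\partial\gamma}=s\gamma v_k+\langle X_k-\hat X_k,\psi_k\rangle\ge sv_k-\sqrt{v_k}\,\|\psi_k\|\ge\frac34sv_k-\frac{\|\psi_k\|^2}s.$$

Sum over $k$, apply (17) and (18), and integrate over $\gamma\in[1,1+\beta]$. Comparing the result with (16) and dividing by $\beta$, we arrive at

$$\frac{3\rho M\theta}{4(M+t)}\ \le\ \frac{2Kg(M+t)}t+m+\frac{\beta Q}2+\frac{K\eta}\beta.\tag{19}$$

(If $\theta<0$, this holds trivially.)

*Proof of (a):* Let $M\ge11$, and suppose that $KMg\le1/4000$. Take $t=1/100$ and $\beta=1/(10M)$.

We have $(1+\beta)^2(1-1/M)\le1$ and $2Kg\le1/22000$. Hence $\theta\ge0.2769$, and the left side of (19) exceeds $0.207\rho$.

On the right side, $4g+2\eta=6g+t/(KM)\le0.0115/(11K)$. By (15), and since $1/K\le\rho/4$,

$$m\le0.212/K\le0.053\rho.$$

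The other three terms satisfy

$$\frac{2Kg(M+t)}t\le0.0501,\qquad\frac{\beta Q}2\le0.05\rho,\qquad\frac{K\eta}\beta\le0.0525.$$

As $\rho\ge1$, the right side of (19) is below $0.206\rho$, which is a contradiction.

Thus $g>1/(4000KM)$. Let $\epsilon\to0$ and multiply by $\rho$. Since $\rho T=KLR$, this proves (a).

*Proof of (b):* Fix $M>1$. If the claim fails, then (11) holds along a sequence $K\to\infty$ with $Kg\to0$. Fix $\beta$ and take $t=\beta^2$. Then $m\to0$ by (15), and in the limit (19) becomes

$$\frac{3M}{4(M+\beta^2)}\left(e^{-(1+\beta)^2P_c/M}-\frac1M\right)\le\frac{\beta P_c}2+\frac\beta{2M}.$$

Letting $\beta\to0$ gives $\ln M\le1-1/M$, which is false for $M>1$. ∎

## REFERENCES

[1] D. Gündüz, A. Yener, A. Goldsmith, and H. V. Poor, "The multi-way relay channel," arXiv:1004.2434, 2010. Journal version: *IEEE Trans. Inf. Theory*, vol. 59, no. 1, 2013.

[2] L. Ong, C. M. Kellett, and S. J. Johnson, "On the equal-rate capacity of the AWGN multiway relay channel," *IEEE Trans. Inf. Theory*, vol. 58, 2012; arXiv:1207.3572.

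[3] M. Noori and M. Ardakani, "On the achievable rates of symmetric Gaussian multi-way relay channels," *EURASIP J. Wireless Commun. Netw.*, 2013:11.

[4] M. P. Wilson, K. Narayanan, H. D. Pfister, and A. Sprintson, "Joint physical layer coding and network coding for bidirectional relaying," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[5] W. Nam, S.-Y. Chung, and Y. H. Lee, "Capacity of the Gaussian two-way relay channel to within 1/2 bit," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[6] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[7] B. Nazer, V. Cadambe, V. Ntranos, and G. Caire, "Expanding the compute-and-forward framework: Unequal powers, signal levels, and multiple linear combinations," arXiv:1504.01690.

[8] J. Zhu and M. Gastpar, "Typical sumsets of linear codes," arXiv:1511.08435.

[9] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

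[10] S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, "A joint typicality approach to algebraic network information theory," arXiv:1606.09548.

[11] T. M. Cover and Y.-H. Kim, "Capacity of a class of deterministic relay channels," arXiv:cs/0611053.

[12] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[13] Z. Zhang, "Partial converse for a relay channel," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

[14] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374.

[15] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[16] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

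[17] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[18] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
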